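\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm e}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sA}{\mathsf A}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PSL}{PSL}
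\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}

\title[Groups without normal Sylow subgroups]{An Asymptotic Formula in Dornhoff's Problem: Orders of Groups without Normal Sylow Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N(x)$ count the integers $n\le x$ for which some group of order $n$ has no normal Sylow subgroup. Dornhoff proved in 1968 that $N(x)=o(x)$. The later bounds, up to Li's solution of Erd\H{o}s Problem~768, rest on Sylow's congruence, which cannot give a power saving. We prove an asymptotic formula for $N(x)$. It implies that
\[
 N(x)=x^{1/3}(\log x)^{\sqrt[3]{2}-1}
 \exp\!\left((C+o(1))\frac{(\log\log x)^{2/3}}{\log\log\log x}\right),
 \qquad C=3\cdot2^{-1/9}\,\Gamma(1/3).
\]
The lower bound comes from products of many groups $\PSL_2(p)$ with a metacyclic group. The upper bound arranges the abelian chief factors of an arbitrary group into trees of primes. Both are evaluated by comparison with one Poisson model. The proof uses the classification of finite simple groups.
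\end{abstract}

\maketitle

\section{Introduction}

The first step in analysing a group of given order is usually to look for a normal Sylow subgroup. We determine for how many orders this step can fail. Let $\Ncal$ be the set of positive integers $n$ for which there is a group of order $n$ with no nontrivial normal Sylow subgroup. Thus $1\in\Ncal$. Put
\[
 N(x):=\#\{n\le x:n\in\Ncal\}.
\]
Dornhoff proved that $N(x)=o(x)$, and deduced that the orders of simple groups have density zero \cite[Theorem~1]{Dornhoff}.

Our formula for $N(x)$ contains an explicit slowly varying factor. Write $\kappa:=2^{1/3}$, and let $\gamma$ be Euler's constant. For $u\ge2$, with $\ell$ and $r$ running over primes, define
\begin{align*}
 f(u)&:=\sum_\ell\log\left(1+\frac{1-\e^{-2u/\ell}}{\ell^{1/3}-1}\right)
 +\sum_\ell\sum_{r\mid\ell-1}\frac{(1-\e^{-2u/\ell})\,\e^{-2u/r}}{(\ell r)^{1/3}},\\
 \beta(u)&:=\sum_\ell\frac{2\e^{-2u/\ell}}{\ell^{4/3}},
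 \qquad E(u):=\exp\bigl(f(u)+\tfrac12u\beta(u)^2\bigr).
\end{align*}

\begin{theorem}\label{thm:main}
As $x\to\infty$,
\[
 N(x)\sim\frac{3^{1-\kappa}\e^{-\kappa\gamma}}{\Gamma(\kappa)}\,
 \frac{x^{1/3}(\log x)^{\kappa-1}}{(\log\log\log x)^{\kappa}}\,E(\kappa\log\log x).
\]
In particular, with $C=3\cdot2^{-1/9}\,\Gamma(1/3)=7.44\ldots$,
\[
 N(x)=x^{1/3}(\log x)^{\kappa-1}
 \exp\!\left((C+o(1))\frac{(\log\log x)^{2/3}}{\log\log\log x}\right).
\]
\end{theorem}

Earlier estimates pass through a necessary condition. If $n\in\Ncal$, then Sylow's theorem gives, for each prime $p\mid n$, a divisor $d>1$ of $n$ with $d\equiv1\pmod p$. Let $\Acal\supseteq\Ncal$ be the set of integers with this property, and let $A(x)$ be its counting function. Dornhoff and Spitznagel \cite{DS} and Erd\H{o}s \cite{Erdos} made Dornhoff's argument quantitative. Li \cite{Li} recently solved Erd\H{o}s Problem~768 by proving that
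\[
 A(x)=x\exp\!\left(-\left(\frac1{2\sqrt{\log2}}+o(1)\right)\sqrt{\log x}\,\log\log x\right).
\]
This is the best upper bound for $N(x)$ that we know in the literature. It also marks the limit of Sylow's congruence. By Theorem~\ref{thm:main}, only a proportion $x^{-2/3+o(1)}$ of the integers up to $x$ that satisfy the congruence condition belong to $\Ncal$.

The classification shows that about $3(2x)^{1/3}/\log x$ integers up to $x$ are orders of nonabelian simple groups. This does not by itself estimate $N(x)$. A group without normal Sylow subgroups can be solvable, and its abelian composition factors can involve many primes that divide no nonabelian one. These factors produce $E$.

We record two further results. A group has a \emph{Sylow tower} if it has a series of normal subgroups whose factors are isomorphic to its Sylow subgroups, in some order.

\begin{corollary}\label{cor:tower}
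Let $y\to\infty$ with $y\le x/9$. The number of $n\le x$ for which some group of order $n$ has no normal Hall subgroup of index at most $y$ with a Sylow tower is $xy^{-2/3+o(1)}$.
\end{corollary}

\begin{theorem}\label{thm:solvable}
For every $\eps>0$, the number of $n\le x$ that are orders of solvable groups with no nontrivial normal Sylow subgroup is $O_\eps(x^{1/4+\eps})$.
\end{theorem}

Normal Hall subgroups of groups whose order lies in a set of density one were studied by Erd\H{o}s and P\'alfy \cite{EP} and by Dietrich and Wilson \cite{DW}. The exponent $1/3$, again caused by $\PSL_2(p)$, occurs in Larsen's theorem on the orders of Hurwitz groups \cite{Larsen}. Lucchini and Spiga \cite{LS} count the possible numbers of Sylow $p$-subgroups for a fixed $p$. The idea of recovering an integer from a small part of it by following divisibility relations appears in \cite{Wirsing59,PP,Li}, and our trees are relatives of Pratt trees \cite{FKL}.

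\subsection*{Outline of the proof and the exponents}
We first find the asymptotic behaviour of
\[
 D(s):=\sum_{n\in\Ncal}n^{-s}\qquad\text{as }s\to\tfrac13^+.
\]

\paragraph{The lower bound.}
Since $|\PSL_2(p)|\sim p^3/2$, the Dirichlet series of products of these orders behaves like $\zeta(3s)^{\kappa}$. A typical product up to $x$ therefore has about $k=\kappa\log\log x$ factors, and is divisible by a given prime $\ell$ with probability about $1-\e^{-2k/\ell}$. If $\ell$ does divide it, we may adjoin a cyclic $\ell$-group. We may also adjoin a new prime $r\mid\ell-1$ acting on that cyclic group. These two operations give the two sums in $f$. The term $\frac12k\beta(k)^2$ comes from fluctuations in the number of factors.

\paragraph{The upper bound.}
In a group without normal Sylow subgroups, every prime acts on a chief factor that is not a power of that prime. A theorem of It\^o shows that abelian chief factors of total order $q^a$ allow only $(q^a)^{o(1)}$ possibilities for the set of new primes acting on them. The abelian part of the order thus splits into trees, each nearly determined by its root. A root $q$ that is neither small nor supplied by a simple factor forces a contribution of at least $q^4$ to the order. Such roots are negligible because $4>3$. Of the remaining trees, only the two shapes used in the lower bound affect the asymptotic formula.

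\subsection*{Use of the classification}
The classification enters only in Lemma~\ref{lem:exceptional}, through the order formulas for simple groups and their generation by two elements. Theorem~\ref{thm:solvable} does not use it. We do not obtain a classification-free power saving for $N(x)$.

\section{Notation and elementary estimates}

The letters $p,q,r,\ell$ denote primes. An integer is $y$-smooth if it has no prime factor above $y$. For $p\ge5$ put
\[
 h(p):=|\PSL_2(p)|=\tfrac12(p^3-p).
\]
The largest prime factor of $h(p)$ is $p$. For a finite set $\Pcal$ of such primes write $h(\Pcal):=\prod_{p\in\Pcal}h(p)$. We also put $t_\ell:=1/(\ell^{1/3}-1)=\sum_{a\ge1}\ell^{-a/3}$.

We let $\delta\to0^+$ and use the parameters
\begin{equation}\label{eq:parameters}
 s:=\tfrac13+\delta,\qquad k:=\kappa\log(1/\delta),\qquad
 z:=\frac{k}{(\log k)^2},\qquad w:=k^{40}.
\end{equation}
Then $\delta w^2\to0$ and $\sum_{z<\ell\le w}1/\ell=O(1)$. An integer up to $w$ has at most $40$ prime factors exceeding $z$.

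Let $A_p$ be the set of primes $\ell>z$ dividing $p^3-p$, and define
\[
 \sigma(\Pcal):=\bigcup_{p\in\Pcal}A_p,\qquad
 g(A):=\sum_{\ell\in A}\ell^{-1/4},\qquad
 g_0(p):=\sum_{\ell\mid p^3-p}\ell^{-1/5}.
\]
Note that $g(A_p)\le z^{-1/20}g_0(p)$. For the standard results on primes used below, see \cite{MV}.

\begin{lemma}[Exponential moments]\label{lem:moment}
For fixed $c>0$ and all $P\ge2$,
\[
 \sum_{p\le P}\e^{cg_0(p)}\ll P/\log P.
\]
Hence $\sum_pp^{-1-3\delta}\e^{cg_0(p)}\ll k$, and $\sum_{p>z}p^{-1-\alpha}\e^{cg_0(p)}\ll z^{-\alpha}$ for fixed $\alpha>0$.
\end{lemma}

\begin{proof}
Let $a$ be the multiplicative function supported on squarefree integers with $a(\ell)=\exp(2c\ell^{-1/5})-1$. Then $a(d)\ll d^{-1/6}$, and the inequality $2XY\le X^2+Y^2$ gives
\[
 \e^{cg_0(p)}\ll\sum_{d\mid p-1}a(d)+\sum_{d\mid p+1}a(d).
\]
Sum over $p\le P$. The moduli $d\le\sqrt P$ contribute $O(P/\log P)$ by the Brun--Titchmarsh inequality. The others contribute $\ll P\sum_{d>\sqrt P}d^{-7/6}\ll P^{11/12}$. The last two assertions follow by partial summation.
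\end{proof}

The next estimate is a variant of one due to Pomerance \cite{Pomerance}.

\begin{lemma}[Primes in progressions]\label{lem:progression}
Uniformly for $d\ge1$ and $(a,d)=1$,
\[
 \sum_{\substack{p>2d\\p\equiv a\ (\mathrm{mod}\ d)}}\kappa p^{-1-3\delta}
 =\frac{k+O(\log2d)}{\varphi(d)}.
\]
\end{lemma}

\begin{proof}
By Brun--Titchmarsh, the primes up to $\e^{2d}$ contribute $O(\log(2d)/\varphi(d))$. By the Siegel--Walfisz theorem, the larger primes contribute
\[
 \frac{\kappa}{\varphi(d)}\int_{2d}^\infty\e^{-3\delta u}\,\frac{du}u+O(d^{-2}).
\]
The integral is $\max\{0,\log(1/(\delta d))\}+O(1)=\log(1/\delta)+O(\log2d)$.
\end{proof}

Put $\lambda_p:=\log(1+h(p)^{-s})$ and $Z(y):=\prod_{p>y}(1+h(p)^{-s})$. We have
\begin{equation}\label{eq:lambda}
 \lambda_p=\kappa p^{-1-3\delta}\bigl(1+O(\delta+1/p)\bigr).
\end{equation}
Mertens' theorem and $\log z\sim\log k$ therefore give
\begin{equation}\label{eq:Z}
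 Z(z)\sim\Bigl(\zeta(1+3\delta)\prod_{p\le z}(1-p^{-1-3\delta})\Bigr)^{\kappa}
 \sim(3\e^\gamma\delta\log k)^{-\kappa}.
\end{equation}

We shall often use the following two bounds. For fixed $\alpha>1$ and $c>0$,
\begin{equation}\label{eq:basic}
 \sum_\ell\ell^{-\alpha}\e^{-cu/\ell}\ll\frac{u^{1-\alpha}}{\log u}\quad(u\ge2),
 \qquad
 \sum_{\ell\equiv\pm1\ (\mathrm{mod}\ r)}\ell^{-\alpha}\ll r^{-\alpha}.
\end{equation}
The first follows from Chebyshev's estimate. For the second, sum over all positive integers $ir\pm1$ with $i\ge1$.

\begin{lemma}[The function $E$]\label{lem:E}
As $u\to\infty$,
\[
 \beta(u)\ll\frac{u^{-1/3}}{\log u},\qquad
 \beta'(u)\ll\frac{u^{-4/3}}{\log u},\qquad
 f'(u)=\beta(u)+O\!\left(\frac{u^{-2/3}}{\log u}\right).
\]
Moreover $(\log E)'(u)\to0$ and $\log E(u)\sim\frac32\Gamma(1/3)(2u)^{2/3}/\log u$.
\end{lemma}

\begin{proof}
The bounds for $\beta$ and $\beta'$ are cases of \eqref{eq:basic}. The first sum in $f$ has derivative
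\[
 \sum_\ell\frac2\ell\,\e^{-2u/\ell}\bigl(\ell^{-1/3}+O(\ell^{-2/3})\bigr).
\]
The second has derivative
\[
 \ll\sum_r\e^{-2u/r}r^{-1/3}\sum_{\ell\equiv1\ (\mathrm{mod}\ r)}\ell^{-4/3}\Bigl(1+\frac ur\Bigr)
 \ll\frac{u^{-2/3}}{\log u}.
\]
This proves the formula for $f'$, and $(\log E)'\to0$ follows. The second sum in $f$ and the term $u\beta(u)^2$ are both $O(u^{1/3})$. Hence
\[
 \log E(u)=\sum_\ell\ell^{-1/3}(1-\e^{-2u/\ell})+O(u^{1/3}).
\]
Now apply the prime number theorem and $\int_0^\infty(1-\e^{-v})v^{-5/3}\,dv=\frac32\Gamma(1/3)$.
\end{proof}

\section{A transfer lemma}

For $y\in\{z,w\}$, let $\Pcal_y$ be the random set containing each prime $p>y$ independently with probability $h(p)^{-s}/(1+h(p)^{-s})$. It is almost surely finite, and for any function $\Phi\ge0$,
\begin{equation}\label{eq:expectation}
 \sum_{\Pcal\subset(y,\infty)}h(\Pcal)^{-s}\Phi(\Pcal)=Z(y)\,\EE\,\Phi(\Pcal_y).
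\end{equation}

We compare $\sigma(\Pcal_y)$ with a simpler random set. Let $\sA_1$ contain each prime $\ell\in(z,w]$ independently with probability $2/(\ell-1)$. Let $\sA_j$ be the union of $j$ independent copies of $\sA_1$. Let $J$ be an independent Poisson variable with mean $k$.

Call a positive function $F$ on the finite sets of primes exceeding $z$ \emph{tame} if
\[
 F(A)\le F(A\cup\{\ell\})\le(1+\ell^{-1/4})F(A)
\]
for all $A$ and all $\ell>z$. Such a function may vary by a very large factor, so a comparison in total variation would not suffice. We use the standard perturbation formula for Poisson processes instead; compare \cite[Chapter~19]{LP}.

\begin{lemma}[Transfer]\label{lem:transfer}
Uniformly for tame $F$ and $y\in\{z,w\}$,
\[
 \EE F(\sigma(\Pcal_y))=(1+o(1))\,\EE F(\sA_J).
\]
\end{lemma}

\begin{proof}
On the space of finite sets of primes, let $\nu_1$ be the measure obtained by placing mass $\lambda_p$ at $A_p$ for each $p>y$. Let $\nu_0$ be $k$ times the law of $\sA_1$. For $0\le\alpha\le1$, let $U_\alpha$ be the union of the points of a Poisson process with intensity $\nu_\alpha=(1-\alpha)\nu_0+\alpha\nu_1$. Then $U_0$ has the law of $\sA_J$, and $U_1$ has the law of $\sigma(\Pcal_y)$. Put
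\[
 \Psi(\alpha):=\EE F(U_\alpha)
 =\e^{-\|\nu_\alpha\|}\sum_{i\ge0}\frac1{i!}\int F(B_1\cup\dots\cup B_i)\,d\nu_\alpha^{\otimes i}.
\]
The integrand is at most $F(\varnothing)\e^{g(B_1)+\dots+g(B_i)}$, and $\int\e^g\,d(\nu_0+\nu_1)<\infty$ by Lemma~\ref{lem:moment}. We may therefore differentiate termwise:
\[
 \Psi'(\alpha)=\EE\Bigl[F(U_\alpha)\int\psi_{U_\alpha}\,d(\nu_1-\nu_0)\Bigr],
 \qquad\psi_U(A):=\frac{F(U\cup A)}{F(U)}-1.
\]
It suffices to prove, uniformly for $\psi=\psi_U$, that
\begin{equation}\label{eq:goal}
 \sum_{p>y}\lambda_p\psi(A_p)=k\,\EE\psi(\sA_1)+o(1),
\end{equation}
since then $\Psi'/\Psi=o(1)$ on $[0,1]$.

Tameness gives, for $A'\subseteq A$,
\[
 0\le\psi(A)\le\e^{g(A)}-1,\qquad
 0\le\psi(A)-\psi(A')\le\e^{g(A)}g(A\setminus A').
\]
Let $A_p'$ be the set of primes in $(z,w]$ dividing $p^2-1$. We make three changes on the left of \eqref{eq:goal}.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.5em]
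\item Replace $\lambda_p$ by $\kappa p^{-1-3\delta}$. By \eqref{eq:lambda} and Lemma~\ref{lem:moment}, the error is $O(\delta k+1/z)$.
\item Replace $A_p$ by $A'_p$. Since $g(A_p\setminus A'_p)\le p^{-1/4}+w^{-1/20}g_0(p)$, the error is $O(z^{-1/4}+kw^{-1/20})$.
\item Include the primes $p\le y$. For these $|A_p'|=O(1)$ and $\psi(A'_p)\ll z^{-1/4}$, so the error is $O(z^{-1/4}\log k)$.
\end{enumerate}
All three errors are $o(1)$.

Now let $d$ run over the products of distinct primes in $(z,w]$. By M\"obius inversion there are numbers $c(d)$ such that, for $A\subset(z,w]$, the value $\psi(A)$ is the sum of $c(d)$ over the $d$ composed of primes in $A$. Here $c(1)=0$ and
\[
 |c(d)|\le2^{\omega(d)}\bigl(\e^{\omega(d)z^{-1/4}}-1\bigr)\le z^{-1/4}8^{\omega(d)},
\]
where $\omega$ counts distinct prime factors. The modified sum is
\[
 \sum_dc(d)\sum_{p:\,d\mid p^2-1}\kappa p^{-1-3\delta}.
\]
There are $2^{\omega(d)}$ square roots of $1$ modulo $d$. By Lemma~\ref{lem:progression}, the terms with $p>2d$ give
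\[
 k\sum_dc(d)\frac{2^{\omega(d)}}{\varphi(d)}
 +O\Bigl(z^{-1/4}\sum_d\frac{16^{\omega(d)}\log2d}{\varphi(d)}\Bigr)
 =k\,\EE\psi(\sA_1)+O(z^{-1/4}\log k).
\]
Here we used $\log2d\le2^{\omega(d)}\log w$ and $\sum_{z<\ell\le w}1/\ell=O(1)$.

If $p\le2d$, then $1\le(2d/p)^{1/\log w}\le2\e^{\omega(d)}p^{-1/\log w}$. Let $\omega'(n)$ count the primes in $(z,w]$ dividing $n$. Since $1+8\e<25$, the terms with $p\le2d$ contribute
\[
 \ll z^{-1/4}\sum_p\frac{25^{\omega'(p-1)+\omega'(p+1)}}{p^{1+1/\log w}}
 \ll z^{-1/4}\sum_{n\ge1}\frac{625^{\omega'(n)}}{n^{1+1/\log w}}
 \ll z^{-1/4}\log w.
\]
This proves \eqref{eq:goal}.
\end{proof}

For fixed $j$, the events $\ell\in\sA_j$ are independent. For primes $\ell,r\in(z,w]$ put
\[
 \rho_\ell:=\PP(\ell\in\sA_j)=1-\Bigl(1-\frac2{\ell-1}\Bigr)^j,
 \qquad
 \theta_r:=\sum_{\substack{\ell\le w\\\ell\equiv1\ (\mathrm{mod}\ r)}}\frac{\rho_\ell}{\ell^{1/3}},
\]
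and define
\[
 Y_j:=\sum_{z<r\le w}\frac{(1-\rho_r)\theta_r}{r^{1/3}},\qquad
 \Pi:=\prod_{\ell\le z}(1+t_\ell),\qquad
 \Pi_j:=\prod_{z<\ell\le w}(1+\rho_\ell t_\ell).
\]

\begin{lemma}[The independent model]\label{lem:model}
Uniformly for $|j-k|\le k/2$,
\begin{equation}\label{eq:rho}
 \rho_\ell\ll\min\{1,k/\ell\},\quad 1-\rho_r\le\e^{-k/r},\quad
 \theta_r\ll kr^{-4/3},\quad Y_j\ll\frac{k^{1/3}}{\log k},
\end{equation}
and $\Pi\,\Pi_j\,\e^{Y_j}\sim\e^{f(j)}$. Moreover,
\begin{equation}\label{eq:poisson}
 \sum_{|j-k|\le k/2}\PP(J=j)\,\e^{f(j)}\sim E(k).
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds in \eqref{eq:rho} are immediate, and the others follow from \eqref{eq:basic}.

In $f(j)$, the terms with $\ell>w$ total $O(kw^{-1/4})$. For $\ell\le z$ we have $\e^{-2j/\ell}\le\exp(-(\log k)^2)$. So these primes contribute $\log\Pi+o(1)$ to the first sum, and the terms with $r\le z$ contribute $o(1)$ to the second. For $z<\ell\le w$, the numbers $\rho_\ell$ and $1-\rho_\ell$ equal $1-\e^{-2j/\ell}$ and $\e^{-2j/\ell}$ up to factors $1+O(k^{-0.9})$. Since $f(j)\ll k^{2/3}$, we obtain $f(j)=\log(\Pi\,\Pi_j)+Y_j+o(1)$.

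Write $\beta=\beta(k)$. By Lemma~\ref{lem:E},
\[
 f(j)=f(k)+\beta(j-k)+O(1/\log k)\qquad(|j-k|\le k^{2/3}).
\]
For $k^{2/3}<|j-k|\le k/2$, both $f(j)-f(k)$ and $\beta(j-k)$ are $o((j-k)^2/k)$. Bernstein's inequality gives
\begin{equation}\label{eq:bernstein}
 \PP(J=j)\le2\exp\!\left(-\frac{(j-k)^2}{2(k+|j-k|)}\right).
\end{equation}
Thus the terms with $|j-k|>k^{2/3}$ contribute $o(\e^{f(k)})$ to \eqref{eq:poisson}, and they contribute $o(1)$ to $\EE\e^{\beta(J-k)}$. Finally,
\[
 \EE\e^{\beta(J-k)}=\exp\bigl(k(\e^\beta-1-\beta)\bigr)=\exp\bigl(\tfrac12k\beta^2+o(1)\bigr),
\]
because $k\beta^3=o(1)$.
\end{proof}

\section{The constructive lower bound}

Let $\Lcal$ be the set of $n\in\Ncal$ that can be written as
\begin{equation}\label{eq:L}
 n=c\,h(p_1)\cdots h(p_i),
\end{equation}
where $c$ is $w$-smooth and $p_1,\dots,p_i>w$ are primes, not necessarily distinct. This representation is unique up to order. Indeed, if $i\ge1$, the largest of these primes is the largest prime factor of $n$, and we may divide by the corresponding factor and repeat.

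For a set $A$ of primes in $(z,w]$, let $\Ccal(A)$ be the set of integers $m_1m_2h(\Qcal)$ in which
\begin{enumerate}[label=\textnormal{(C\arabic*)},leftmargin=3.1em]
\item each prime factor of $m_1$ is at most $z$ or lies in $A$;
\item $m_2$ is squarefree, and each of its prime factors exceeds $z$, lies outside $A$, and divides $\ell-1$ for some prime $\ell\mid m_1$;
\item $\Qcal$ is a set of primes in $(z,w]$.
\end{enumerate}
These integers are $w$-smooth. For a general set $A$ put $\Ccal(A):=\Ccal(A\cap(z,w])$, and define
\[
 W(A):=\sum_{c\in\Ccal(A)}c^{-s}.
\]

\begin{lemma}[Realization]\label{lem:realization}
Let $\Pcal$ be a finite set of primes exceeding $w$, and suppose that every prime up to $z$ divides $h(\Pcal)$. Then $c\,h(\Pcal)\in\Lcal$ for all $c\in\Ccal(\sigma(\Pcal))$.
\end{lemma}

\begin{proof}
Write $c=m_1m_2h(\Qcal)$. Since $m_2$ is squarefree and divides $\varphi(m_1)$, the cyclic group $C_{m_2}$ has a faithful action on $C_{m_1}$. Consider
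\[
 G=(C_{m_1}\rtimes C_{m_2})\times\prod_{p\in\Pcal\cup\Qcal}\PSL_2(p).
\]
A normal Sylow subgroup of $G$ projects onto a normal Sylow subgroup of each direct factor. For a prime dividing $m_2$ this is impossible in the first factor, because $(m_1,m_2)=1$ and the action is faithful. Every other prime dividing $|G|$ divides the order of one of the simple factors.
\end{proof}

\begin{lemma}[The cofactor sum]\label{lem:W}
The function $W$ is tame. Uniformly for $|j-k|\le k/2$,
\[
 \EE W(\sA_j)\ge(1-o(1))\frac{Z(z)}{Z(w)}\,\e^{f(j)}.
\]
\end{lemma}

\begin{proof}
Let $\ell\in(z,w]\setminus A$. Moving $\ell$ from $m_2$ to $m_1$ if necessary shows that $\Ccal(A)\subseteq\Ccal(A\cup\{\ell\})$. Conversely, take a member of the larger set with $\ell\mid m_1$. Remove the power of $\ell$ from $m_1$ and the primes dividing $\ell-1$ from $m_2$. What remains lies in $\Ccal(A)$. Hence
\[
 \frac{W(A\cup\{\ell\})}{W(A)}\le1+t_\ell\prod_{r\mid\ell-1,\ r>z}(1+r^{-1/3})\le1+\ell^{-1/4},
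\]
and $W$ is tame.

For the lower bound we must avoid counting an integer twice. Let $B(A)$ consist of $A$ and the primes $r>z$ that divide $\ell-1$ for some $\ell\in A$. Then $|B(A)|\le41|A|$. Put $z_1:=k\log k$, and use only sets $\Qcal\subset(z_1,w]\setminus B(A)$.

With this restriction, $c=m_1m_2h(\Qcal)$ determines $m_1$, $m_2$ and $\Qcal$. Indeed, all prime factors of $m_1m_2$ above $z$ lie in $B(A)$. So $\Qcal$ is nonempty exactly when $c$ has a prime factor above $z$ and outside $B(A)$, and the largest such factor is $\max\Qcal$. After $\Qcal$ has been recovered, the set $A$ separates $m_1$ from $m_2$.

Since $\log z_1\sim\log z$ and $h(p)^{-s}\le2/p$, the sum of $h(\Qcal)^{-s}$ over the allowed $\Qcal$ is at least
\[
 (1-o(1))\frac{Z(z)}{Z(w)}\,\e^{-82|A|/z_1}.
\]
In the Euler factors belonging to $m_1m_2$ we may replace $s$ by $1/3$, since $\delta w^2\to0$. Group the integers $m_1$ according to their set $L\subseteq A$ of prime factors above $z$. We get
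\begin{equation}\label{eq:W}
 W(A)\ge(1-o(1))\frac{Z(z)}{Z(w)}\,\Pi
 \sum_{L\subseteq A}\Bigl(\prod_{\ell\in L}t_\ell\Bigr)\e^{H(A,L)},
\end{equation}
where
\[
 H(A,L):=\sum_{r\in R(A,L)}\log(1+r^{-1/3})-\frac{82|A|}{z_1},
\]
and $R(A,L)$ is the set of primes $r>z$ outside $A$ that divide $\ell-1$ for some $\ell\in L$.

Define a probability measure $\widetilde\PP$ on pairs $L\subseteq A$ as follows. Independently, each prime $\ell\in(z,w]$ lies outside $A$, in $A\setminus L$, or in $L$, with probabilities proportional to $1-\rho_\ell$, $\rho_\ell$ and $\rho_\ell t_\ell$. For $A=\sA_j$, the expectation of the sum in \eqref{eq:W} is $\Pi_j\widetilde\EE\e^H$. By Jensen's inequality this is at least $\Pi_j\exp(\widetilde\EE H)$.

We have $\widetilde\EE|A|\le2\sum_\ell\rho_\ell\ll k=o(z_1)$. Also,
\[
 \widetilde\PP(r\notin A)=(1-\rho_r)(1+O(r^{-1/3})),\qquad
 \widetilde\PP(\ell\in L)=\rho_\ell\ell^{-1/3}(1+O(\ell^{-1/3})).
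\]
Independence and the second Bonferroni inequality give
\[
 \widetilde\PP(r\in R(A,L))=(1-\rho_r)\bigl(\theta_r+O(r^{-1/3}\theta_r+\theta_r^2)\bigr).
\]
By \eqref{eq:rho} and \eqref{eq:basic}, it follows that
\[
 \widetilde\EE H=Y_j+O\Bigl(\sum_r\e^{-k/r}\Bigl(\frac k{r^2}+\frac{k^2}{r^3}\Bigr)\Bigr)+o(1)=Y_j+o(1).
\]
Lemma~\ref{lem:model} completes the proof.
\end{proof}

\begin{proposition}[Lower bound]\label{prop:lower}
As $\delta\to0^+$,
\[
 \sum_{n\in\Lcal}n^{-s}\ge(1-o(1))Z(z)E(k).
\]
\end{proposition}

\begin{proof}
Let $\Omega$ be the event that every prime up to $z$ divides $h(\Pcal_w)$. For $\ell\le z$, Lemma~\ref{lem:progression} and \eqref{eq:lambda} give
\[
 \sum_{\substack{p>w\\p\equiv1\ (\mathrm{mod}\ \ell)}}\lambda_p\ge\frac k{2\ell}\ge\tfrac12(\log k)^2,
\]
since the omitted primes $p\le w$ contribute $O(\ell^{-1}\log w)$. Therefore
\[
 \PP(\Omega)\ge1-z\exp\bigl(-\tfrac12(\log k)^2\bigr)=1-o(1).
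\]
Both $\mathbf 1_\Omega$ and $W(\sigma(\Pcal_w))$ are bounded increasing functions of independent variables. By Harris's inequality \cite{Harris} they are nonnegatively correlated. Lemma~\ref{lem:realization}, the uniqueness in \eqref{eq:L}, and \eqref{eq:expectation} now give
\[
 \sum_{n\in\Lcal}n^{-s}\ge Z(w)\,\EE\bigl[\mathbf 1_\Omega W(\sigma(\Pcal_w))\bigr]
 \ge(1-o(1))Z(w)\,\EE W(\sigma(\Pcal_w)).
\]
Apply Lemma~\ref{lem:transfer}, Lemma~\ref{lem:W} and \eqref{eq:poisson}.
\end{proof}

\section{Chief factors and trees of primes}

In this section $z\ge3$ is arbitrary, and the classification is not used.

Let $a\ge1$. A set of primes is \emph{$q^a$-admissible} if there is a partition $a=d_1+\dots+d_i$ such that all its members divide
\[
 (a+1)!\,(q^{d_1}-1)\cdots(q^{d_i}-1).
\]
Subsets of admissible sets are admissible. There are $\exp(o(a))$ partitions of $a$, and $\exp(o(a))$ sets of primes up to $a+1$. An integer below $q^a$ has $(q^a)^{o(1)}$ divisors. Hence
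\begin{equation}\label{eq:admissible}
 \#\{q^a\text{-admissible sets}\}\ll_\eps q^{\eps a}.
\end{equation}
For $a\le2$, every member of an admissible set divides $6(q^2-1)$. Consequently,
\begin{equation}\label{eq:three}
 \text{if a $q^a$-admissible set contains a prime }r>\max\{q,3\},\text{ then }a\ge3.
\end{equation}

\begin{lemma}[Coprime linear groups]\label{lem:linear}
Let $H\le\GL_a(q)$ be solvable of order prime to $q$. Then the set of primes dividing $|H|$ is $q^a$-admissible.
\end{lemma}

\begin{proof}
Since $q\nmid|H|$, the natural representation lifts to a faithful complex representation of degree $a$. It\^o's theorem \cite{Ito} states that a finite solvable complex linear group of degree $a$ has a normal abelian Sylow $r$-subgroup for every prime $r>a+1$. The product $K$ of these Sylow subgroups is abelian. By Maschke's theorem, $\mathbb F_q^a$ is a direct sum of irreducible $K$-modules, of dimensions $d_1,\dots,d_i$ say. On a summand of dimension $d$, the group $K$ acts through a cyclic group of order dividing $q^d-1$. Every prime dividing $|K|$ therefore divides $(q^{d_1}-1)\cdots(q^{d_i}-1)$.
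\end{proof}

A \emph{block} is a pair $(S,m)$, where $S$ is a nonabelian simple group, up to isomorphism, and $m\ge1$. Let $\Sigma(S,m)$ be the set of primes dividing $|\Aut S|\,m!$. The block is \emph{principal} if $m=1$ and $S\cong\PSL_2(p)$ for a prime $p\ge5$. In that case $|\Aut S|=p^3-p$. The blocks of a finite group are its nonabelian composition factors, paired with their multiplicities.

\begin{lemma}[Every new prime has a parent]\label{lem:parent}
Let $G$ have no nontrivial normal Sylow subgroup. Let $\Sigma$ be the union of the sets $\Sigma(S,m)$ over the blocks of $G$, and let $u$ be the product of the orders of its abelian composition factors. For each $q^a\Vert u$ there is a $q^a$-admissible set $R_q$, not containing $q$, such that every prime factor of $u$ outside $\Sigma$ lies in some $R_q$.
\end{lemma}

\begin{proof}
Fix a chief series of $G$. Given $q^a\Vert u$, let $\pi$ be the set of primes outside $\Sigma\cup\{q\}$. Each chief factor either is an abelian $\pi$-group or has order divisible by no prime in $\pi$. So $G$ has a Hall $\pi$-subgroup \cite[Theorem~3.20]{Isaacs}, and this subgroup is solvable. It acts on the direct sum of the chief factors that are $q$-groups, which is $\mathbb F_q^a$. Let $R_q$ be the set of primes dividing the order of its image in $\GL_a(q)$. This set is admissible by Lemma~\ref{lem:linear}.

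Now let $r\mid u$ with $r\notin\Sigma$. Let $K\trianglelefteq G$ be the intersection of the centralizers of the chief factors that are not $r$-groups. Intersecting the chief series with $K$ gives a series of normal subgroups of $K$ whose factors are $r$-groups or central.

Any group with such a series has a normal Sylow $r$-subgroup. To see this, let $K_1$ be the lowest nontrivial term and $P$ a Sylow $r$-subgroup. By induction, $PK_1$ is normal. If $K_1$ is an $r$-group, then $PK_1=P$. If $K_1$ is central, then $P$ is normal in $PK_1$, hence characteristic in it. In both cases $P$ is normal.

It follows that $K$ contains no Sylow $r$-subgroup of $G$. Hence $r$ divides $|G/C_G(V)|$ for some chief factor $V$ that is not an $r$-group. If $V\cong S^i$ were nonabelian, then $r$ would divide $|\Aut V|=|\Aut S|^i\,i!$ and would lie in $\Sigma$. So $V$ is a $q$-group with $q\ne r$. The Hall subgroup chosen for $q$ contains a Sylow $r$-subgroup of $G$, which acts nontrivially on $V$. Thus $r\in R_q$.
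\end{proof}

\begin{definition}[Trees]
A \emph{tree} $\tau$ is a finite rooted tree whose vertices are nontrivial powers of distinct primes, subject to one condition: the primes occurring in the children of a vertex $q^a$ exceed $z$ and form a $q^a$-admissible set. The tree is \emph{rooted at $q$} if its root is a power of $q$. Its \emph{value} $|\tau|$ is the product of its vertices. Put
\[
 T_\alpha(q):=\sum_{\tau\text{ rooted at }q}|\tau|^{-\alpha}.
\]
For a finite set $A$ of primes exceeding $z$, let $\Vcal(A)$ be the set of products of values of trees that are rooted at primes of $A$ and have pairwise disjoint sets of primes. The empty product is allowed.
\end{definition}

\begin{lemma}[Tree sums]\label{lem:tree}
For every $\eps>0$ there are $C_\eps$ and $z_\eps$ such that, for $z\ge z_\eps$, we have $T_\eps(q)\le C_\eps$ for all $q$ and $T_\eps(q)\le1$ for $q>z$. Consequently, for $\alpha\ge\eps$ and $X\ge1$,
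\begin{equation}\label{eq:tail}
 \sum_{\substack{\tau\text{ rooted at }q\\|\tau|\ge X}}|\tau|^{-\alpha}\le C_\eps X^{\eps-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Use induction on the height. Suppose that, for every $r>z$, the trees of height less than $i$ contribute at most $1$ to $T_\eps(r)$. This is trivial for $i=0$. By \eqref{eq:admissible}, the trees of height at most $i$ contribute at most
\[
 \sum_{a\ge1}q^{-\eps a}\,\#\{q^a\text{-admissible sets}\}\le C_\eps q^{-\eps/2}
\]
to $T_\eps(q)$, with $C_\eps$ independent of $q$, $z$ and $i$. Choose $z_\eps\ge3$ with $C_\eps z_\eps^{-\eps/2}\le1$.
\end{proof}

Let $\Xcal$ be the set of integers of the following two kinds:
\begin{enumerate}[label=\textnormal{(X\arabic*)},leftmargin=3.1em]
\item the value of a tree rooted at a prime $q$, if that value is at least $q^3\max\{q,z\}$;
\item a product $|S|^mv$, where $(S,m)$ is a nonprincipal block, the set $A=\Sigma(S,m)\cap(z,\infty)$ is nonempty, and $v\in\Vcal(A)$.
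\end{enumerate}
Let $\Xcal^*$ be the set of finite products of members of $\Xcal$, including $1$. Let $\Ucal$ be the set of integers
\begin{equation}\label{eq:U}
 b\,\xi\,v\,h(\Pcal),
\end{equation}
where $b$ is $z$-smooth, $\xi\in\Xcal^*$, $\Pcal$ is a finite set of primes exceeding $z$, and $v\in\Vcal(\sigma(\Pcal))$.

\begin{proposition}[Decomposition]\label{prop:decomposition}
We have $\Ncal\subseteq\Ucal$. If $n$ is the order of a solvable group with no nontrivial normal Sylow subgroup, then $n$ is a $z$-smooth integer times a product of values of type \textnormal{(X1)} with distinct roots.
\end{proposition}

\begin{proof}
Use the notation of Lemma~\ref{lem:parent}. Take as vertices the prime powers $q^a\Vert u$. For each prime $r\mid u$ with $r>z$ and $r\notin\Sigma$, choose one parent $q$ with $r\in R_q$. Each component of the resulting graph contains either exactly one vertex without a parent or exactly one directed cycle.

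Consider a cycle, and let $q$ be its least prime. All its primes exceed $z$, and it has length at least two. So $q$ has a child $r>q$ on the cycle, and the exponent of $q$ is at least $3$ by \eqref{eq:three}. Deleting the edge into $q$ turns the component into a tree of value at least $q^4$. This is of type (X1).

Every other component is a tree rooted at a prime $q$ with $q\le z$ or $q\in\Sigma$. Suppose that $q\le z$. If the tree has one vertex, put its value into $b$. Otherwise the root has a child $r>z$, and \eqref{eq:three} shows that the value is at least $q^3z$. This is again of type (X1). If $G$ is solvable, then $\Sigma$ is empty and the proof is complete.

Assign each remaining tree, rooted at $q>z$, to a block with $q\in\Sigma(S,m)$. If $\Sigma(S,m)$ has no prime above $z$, the block receives no tree and $|S|^m$ goes into $b$. Any other nonprincipal block forms, with its trees, a factor of type (X2). The remaining blocks are principal with $p>z$. They give $h(\Pcal)$, and their trees give $v$.
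\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
Take $z=z_\eps$ and $\alpha=\frac14+2\eps$. By Proposition~\ref{prop:decomposition} and \eqref{eq:tail}, the sum of $n^{-\alpha}$ over the orders in question is at most
\[
 \prod_{q\le z}(1-q^{-\alpha})^{-1}\prod_q\bigl(1+C_\eps q^{-4(\alpha-\eps)}\bigr)<\infty.
\]
So there are $O_\eps(x^{\alpha})$ such orders up to $x$. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{The upper bound}

We return to the parameters \eqref{eq:parameters}, and apply Lemma~\ref{lem:tree} with $\eps=1/50$. A tree rooted at $\ell$ has value at least $\ell$, so
\begin{equation}\label{eq:T}
 T_{0.3}(\ell)\le\ell^{-0.28}\le\ell^{-1/4}\qquad(\ell>z).
\end{equation}
In particular,
\begin{equation}\label{eq:Vsum}
 \sum_{v\in\Vcal(A)}v^{-0.3}\le\e^{g(A)}.
\end{equation}

\subsection{Exceptional factors}

\begin{lemma}\label{lem:exceptional}
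We have $\sum_{\xi\in\Xcal^*}\xi^{-0.32}=1+o(1)$.
\end{lemma}

\begin{proof}
It suffices to show that $\sum_{\xi\in\Xcal}\xi^{-0.32}=o(1)$. By \eqref{eq:tail}, type (X1) contributes
\[
 \ll\sum_q\bigl(q^3\max\{q,z\}\bigr)^{-0.3}\ll z^{-0.2}.
\]
By \eqref{eq:T}, a block of type (X2) contributes at most $|S|^{-0.32m}2^{|\Sigma(S,m)|}$.

We now use two consequences of the classification. First, every finite simple group is generated by two elements \cite{AG}, so $|\Aut S|\le|S|^2$. The divisor bound, together with the fact that there are $o(m)$ primes up to $m$, then gives $2^{|\Sigma(S,m)|}\ll|S|^{0.02m}$.

Second, apart from the groups $\PSL_2(p)$, there are $O(X^{1/6})$ nonabelian simple groups of order at most $X$. This follows from the order formulas \cite{Atlas}. The groups $\PSL_2(p^i)$ with $i\ge2$ give $O(X^{1/6})$. The alternating, Suzuki and sporadic groups give $O(\log X)$. Every other group has Lie rank $O(\sqrt{\log X})$ and field size $O(X^{1/7})$.

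Therefore $\sum|S|^{-0.3m}$, taken over all nonprincipal blocks, converges. Each fixed block ceases to occur in (X2) once $z$ is large. So type (X2) contributes $o(1)$.
\end{proof}

\subsection{The main trees}

Put $V(A):=\sum_{v\in\Vcal(A)}v^{-s}$. This function is increasing, and $V(A\cup\{\ell\})\le V(A)(1+T_s(\ell))$. By \eqref{eq:T} it is tame.

\begin{lemma}\label{lem:V}
Uniformly for $|j-k|\le k/2$, we have $\Pi\,\EE V(\sA_j)\le(1+o(1))\e^{f(j)}$.
\end{lemma}

\begin{proof}
Write $T=T_{1/3}$. We first show that
\begin{equation}\label{eq:fine}
 T(r)\le\bigl(1+O(z^{-1/3})\bigr)r^{-1/3}\qquad(z<r\le w).
\end{equation}
The trees with root $r^a$ and $a\ge3$ contribute $O(r^{-0.94})$, by \eqref{eq:tail}. If the root is $r^2$, its children come from the $O(1)$ primes above $z$ that divide $r^2-1$. These trees contribute $O(r^{-2/3})$, by \eqref{eq:T}. The trees with root $r$ contribute at most
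\[
 r^{-1/3}\prod_{q\mid r-1,\ q>z}(1+T(q)).
\]
This first gives $T(r)\ll r^{-1/3}$ throughout $(z,w]$. Inserting that bound into the product gives \eqref{eq:fine}.

Take $v\in\Vcal(A)$ and a forest representing it. Cut the edge into every non-root vertex whose prime lies in $A$. We obtain a representation in which the roots belong to $A$ and all other primes do not. The primes in a forest are distinct. So for $A=\sA_j$, the probability of this pattern is the product of $\rho_\ell$ over the roots and $1-\rho_r$ over the other primes, with $\rho_r=0$ for $r>w$.

Now drop the disjointness of different trees, and keep the factors $1-\rho_r$ only for the children of roots. We obtain
\begin{equation}\label{eq:V}
 \EE V(\sA_j)\le\prod_{z<\ell\le w}(1+\rho_\ell t_\ell+\rho_\ell I_\ell)
 \le\Pi_j\exp\Bigl(\sum_{z<\ell\le w}\rho_\ell I_\ell\Bigr).
\end{equation}
Here $I_\ell$ is the sum of $|\tau|^{-1/3}\prod_r(1-\rho_r)$ over the trees rooted at $\ell$ with at least two vertices, and $r$ runs over the primes in the children of the root. We split this sum according to the root.

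By \eqref{eq:fine}, the trees with root $\ell$ contribute at most
\[
 \ell^{-1/3}\Bigl(\prod_{r\mid\ell-1,\ r>z}\bigl(1+(1-\rho_r)T(r)\bigr)-1\Bigr)
 \le\bigl(1+O(z^{-1/3})\bigr)\sum_{r\mid\ell-1,\ r>z}\frac{1-\rho_r}{(\ell r)^{1/3}}.
\]
Their total in $\sum\rho_\ell I_\ell$ is at most $(1+O(z^{-1/3}))Y_j$. This equals $Y_j+o(1)$, because $z^{-1/3}Y_j\ll(\log k)^{-1/3}$.

In the same way, the trees with root $\ell^2$ have total
\[
 \ll\sum_r\frac{\e^{-k/r}}{r^{1/3}}\sum_{\ell\equiv\pm1\ (\mathrm{mod}\ r)}\frac k{\ell^{5/3}}
 \ll k\sum_r\frac{\e^{-k/r}}{r^2}\ll\frac1{\log k}.
\]

The remaining trees have value at least $\ell^3z$. By \eqref{eq:tail}, their total is
\[
 \ll\sum_\ell\min\{1,k/\ell\}(\ell^3z)^{-0.31}\ll k^{0.07}z^{-0.31}=o(1).
\]
Thus \eqref{eq:V} is at most $\Pi_j\e^{Y_j+o(1)}$, and Lemma~\ref{lem:model} applies.
\end{proof}

\begin{proposition}[The Dirichlet series]\label{prop:series}
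As $\delta\to0^+$,
\[
 \sum_{n\in\Lcal}n^{-s}\sim D(s)\sim\sum_{n\in\Ucal}n^{-s}
 \sim(3\e^\gamma\delta\log k)^{-\kappa}E(k).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:U}, \eqref{eq:expectation}, Lemma~\ref{lem:exceptional} and Lemma~\ref{lem:transfer},
\[
 \sum_{n\in\Ucal}n^{-s}\le(1+o(1))Z(z)\,\Pi\,\EE V(\sA_J).
\]
By Lemma~\ref{lem:V} and \eqref{eq:poisson}, the values $|J-k|\le k/2$ contribute at most $(1+o(1))E(k)$ to $\Pi\,\EE V(\sA_J)$. For all $j$, tameness gives
\[
 \EE V(\sA_j)\le\prod_{z<\ell\le w}(1+\rho_\ell\ell^{-1/4})\le\exp\bigl(O(jz^{-1/4})\bigr).
\]
By \eqref{eq:bernstein}, the other values of $J$ therefore contribute $o(\Pi)$, which is $o(E(k))$. Since $\Lcal\subseteq\Ncal\subseteq\Ucal$, the result follows from Proposition~\ref{prop:lower} and \eqref{eq:Z}.
\end{proof}

\section{The counting function}

Put $M(x):=\sum_{n\le x,\ n\in\Ncal}n^{-1/3}$. Since $(\log E)'\to0$, the function $X\mapsto E(\kappa\log X)$ is slowly varying. By Proposition~\ref{prop:series} and Karamata's Tauberian theorem \cite[Section~XIII.5]{Feller},
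\begin{equation}\label{eq:M}
 M(x)\sim\frac{D(\frac13+\frac1{\log x})}{\Gamma(\kappa+1)},
 \qquad
 M(x^{1-\eta})\sim(1-\eta)^\kappa M(x)
\end{equation}
for fixed $\eta\in(0,1)$.

From now on take $\delta=1/\log x$. Then $k=\kappa\log\log x$, and $n^{-1/3}\le\e\,n^{-s}$ for $n\le x$. Proposition~\ref{prop:series} gives
\begin{equation}\label{eq:sandwich}
 \sum_{\substack{n\le x\\n\in\Ucal\setminus\Lcal}}n^{-1/3}=o(M(x)).
\end{equation}
To remove the weight $n^{-1/3}$ we count with a logarithmic weight, as in Wirsing's work on multiplicative functions \cite{Wirsing61}. The prime number theorem gives
\begin{equation}\label{eq:pnt}
 \sum_{h(p)\le X}\log h(p)\sim3(2X)^{1/3}=3\kappa X^{1/3}.
\end{equation}

\begin{proposition}\label{prop:count}
We have $N(x)\sim3\kappa\,x^{1/3}M(x)/\log x$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1/4)$. If $n'\in\Lcal$ and $p>w$, then $n'h(p)\in\Lcal$, by taking a direct product with $\PSL_2(p)$. The prime $p$ occurs in the unique representation \eqref{eq:L} of $n'h(p)$. Hence
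\[
 N(x)\log x\ge\sum_{\substack{n\le x\\n\in\Lcal}}\log n
 \ge\sum_{\substack{n'\le x^{1-\eta}\\n'\in\Lcal}}\ \sum_{\substack{p>w\\h(p)\le x/n'}}\log h(p).
\]
By \eqref{eq:M}--\eqref{eq:pnt}, the right side is $(3\kappa+o(1))(1-\eta)^\kappa x^{1/3}M(x)$. Letting $\eta\to0$ gives the lower bound.

For the upper bound, fix a representation \eqref{eq:U} of each $n\in\Ncal$ with $n\le x$. At most $x^{(1-\eta)/3}M(x)$ of these integers are below $x^{1-\eta}$. To count those with $b\xi v>x^\eta$, sum the majorant $(x/n)^s(b\xi v/x^\eta)^{0.01}$. By \eqref{eq:Vsum} and Lemmas~\ref{lem:exceptional} and~\ref{lem:moment}, their number is
\[
 \ll x^{1/3-\eta/100}\prod_{\ell\le z}(1-\ell^{-0.32})^{-1}
 \prod_{p>z}\bigl(1+h(p)^{-s}\e^{g_0(p)}\bigr)
 =x^{1/3-\eta/100}\,\e^{O(k)}.
\]
Both classes are negligible. Each of the remaining $N^*(x)$ integers satisfies
\[
 \sum_{p\in\Pcal}\log h(p)\ge(1-2\eta)\log x.
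\]

Given such an $n$ and $p\in\Pcal$, let $v'\in\Vcal(A_p)$ be the product of the values of those trees in $v$ that are rooted in $A_p$. The other trees are rooted in $\sigma(\Pcal\setminus\{p\})$. So $n=n'h(p)v'$ with $n'\in\Ucal$, and
\begin{equation}\label{eq:upper}
 (1-2\eta)N^*(x)\log x\le\sum_{\substack{n'\le x\\n'\in\Ucal}}\Theta(x/n'),
\end{equation}
where
\[
 \Theta(X):=\sum_{p>z}\log h(p)\cdot\#\{v'\in\Vcal(A_p):h(p)v'\le X\}.
\]
By \eqref{eq:pnt}, the terms with $v'=1$ contribute at most $(3\kappa+o(1))X^{1/3}$ to $\Theta(X)$. This is uniform in $X$, because the sum is empty for $X\le z$. By \eqref{eq:Vsum},
\[
 \sum_{v'\in\Vcal(A_p),\ v'>1}(v')^{-0.3}\le\e^{g(A_p)}-1\le z^{-1/20}\e^{2g_0(p)}.
\]
By Lemma~\ref{lem:moment}, the terms with $v'>1$ therefore contribute at most
\[
 z^{-1/20}\sum_{h(p)\le X}\Bigl(\frac X{h(p)}\Bigr)^{0.3}\e^{2g_0(p)}\log h(p)\ll z^{-1/20}X^{1/3}.
\]
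By \eqref{eq:sandwich}, the right side of \eqref{eq:upper} is at most $(3\kappa+o(1))x^{1/3}M(x)$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:count} and~\ref{prop:series}, with \eqref{eq:M}, give
\[
 N(x)\sim\frac{3\kappa}{\Gamma(\kappa+1)}\,\frac{x^{1/3}}{\log x}
 \left(\frac{\log x}{3\e^\gamma\log k}\right)^{\kappa}E(k).
\]
Since $\log k\sim\log\log\log x$, this is the first assertion. The second follows from Lemma~\ref{lem:E}, because $\frac32(2\kappa)^{2/3}=3\cdot2^{-1/9}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tower}]
Starting from a group $G$, factor out nontrivial normal Sylow subgroups for as long as possible. The kernel is a normal Hall subgroup with a Sylow tower, and its index lies in $\Ncal$. So every integer being counted has a divisor $m\in\Ncal$ with $m>y$. By Theorem~\ref{thm:main}, there are at most
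\[
 x\sum_{m\in\Ncal,\ m>y}\frac1m\le xy^{-2/3+o(1)}
\]
such integers up to $x$.

For the lower bound, define $P$ by $(P^3-P)/2=y$. Take a prime $p\in(P,2P]$, so that $y<h(p)\le9y$. Take $m\le x/(9y)$ with no prime factor in $(P,2P]$. For large $y$, at least half of the integers up to $x/(9y)$ qualify. Every solvable normal subgroup of $\PSL_2(p)\times C_m$ has index greater than $y$. The orders $h(p)m$ are distinct, since $p$ is their largest prime factor in $(P,2P]$. There are $\gg xy^{-2/3}/\log y$ of them.
\end{proof}

\begin{remark}
The lower bound in Proposition~\ref{prop:count} counts only members of $\Lcal$. Thus all but $o(N(x))$ of the integers counted by $N(x)$ are a $(\kappa\log\log x)^{40}$-smooth integer times a product of orders $|\PSL_2(p)|$. The other simple groups, and the cycles of primes found in solvable examples, do not affect even the leading constant.
\end{remark}

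\end{document}
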